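\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\Crm}{\mathrm{C}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\;\mathrm{d}}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
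\DeclareMathOperator{\re}{Re}

\title[Sharp two-state rigidity]{Sharp quantitative rigidity in the two-state problem for general differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a quantitative form of the two-state rigidity theorem of De Philippis, Palmieri and Rindler. For every homogeneous linear differential constraint and every $1\le p\le\infty$, the $\Lrm^p$-distance of a solution from a single state is bounded linearly by its distance from the pair of incompatible states, without boundary conditions. For $1\le p\le 2$ the constant in the estimate of the $p$-th powers is $O(\kappa^{-5/2})$, where $\kappa$ measures the incompatibility of the states. For each such $p$ we show that $5/2$ is the best exponent valid for all operators.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and $k\ge1$. We consider the operator, acting on maps from $\R^d$ to $\R^\ell$,
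\begin{equation}\label{e:A}
\Acal v:=\sum_{|\alpha|=k}A_\alpha\partial^\alpha v,\qquad A_\alpha\in\R^n\otimes\R^\ell,\quad |A_\alpha|\le1,
\end{equation}
where the bound on the operator norms is only a normalization. Its symbol and its wave cone are
\[
\Abb(\xi):=\sum_{|\alpha|=k}A_\alpha\xi^\alpha,\qquad \Lambda_\Acal:=\bigcup_{|\xi|=1}\ker\Abb(\xi).
\]
The following result extends the Ball--James theorem for gradients~\cite{BJ87} to this setting:

\begin{theorem}[De Philippis--Palmieri--Rindler 2018~\cite{DPR}]\label{thm:DPR}
Let $\Omega\subset\R^d$ be a bounded domain and let $\lambda-\mu\notin\Lambda_\Acal$. Then:
\begin{itemize}
\item[(A)] Every $\Acal$-free map $v\colon\Omega\to\{\lambda,\mu\}$ is constant.
\item[(B)] Every sequence of $\Acal$-free maps with $\dist(v_j,\{\lambda,\mu\})\to0$ in $\Lrm^1(\Omega)$ has a subsequence converging in $\Lrm^1(\Omega)$ to $\lambda$ or to $\mu$.
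\end{itemize}
\end{theorem}

The proof is by compactness and gives no rate. Since laminates destroy rigidity when $\lambda-\mu\in\Lambda_\Acal$, a quantitative version should also say how rigidity deteriorates near the wave cone. We measure the incompatibility of the states by
\[
\kappa:=\min_{|\xi|=1}\frac{|\Abb(\xi)(\lambda-\mu)|}{|\lambda-\mu|}\in(0,1].
\]
If $\Acal$ has constant rank, then $\kappa$ is comparable to $\dist(\lambda-\mu,\Lambda_\Acal)/|\lambda-\mu|$. For a family $f=(f_\alpha)_{|\alpha|=k}$ of $\R^n$-valued maps we write $\dv^kf:=\sum_\alpha\partial^\alpha f_\alpha$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$ be a bounded John domain (for instance, a bounded Lipschitz domain), let $\Acal$ be as in~\eqref{e:A}, let $\lambda-\mu\notin\Lambda_\Acal$, and let $1\le p<\infty$. Suppose that $v,f\in\Lrm^p(\Omega)$ satisfy $\Acal v=\dv^kf$ in the sense of distributions. Then
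\begin{equation}\label{e:main}
\min_{a\in\{\lambda,\mu\}}\int_\Omega|v-a|^p\dd x\le\frac{C}{\kappa^{\gamma}}\int_\Omega\dist(v,\{\lambda,\mu\})^p+|f|^p\dd x,
\end{equation}
where $C=C(d,k,n,p,\Omega)$ and the exponent is as follows:
\begin{itemize}
\item[(A)] For every operator, $\gamma=5/2$ if $1\le p\le2$, and $\gamma=5p/4$ if $p>2$.
\item[(B)] If $d=2$ or $n=1$, and $1<p<\infty$, one can take $\gamma=p+1/2$.
\end{itemize}
The corresponding estimate for the $\Lrm^\infty$-norms holds with the constant $C\kappa^{-5/4}$.
\end{theorem}

The exponents $5/2$ and $p+1/2$ cannot be lowered:

\begin{theorem}\label{thm:sharp}
Let $\Omega$ be a ball and $f=0$. In each of the following cases there is no constant $C$, independent of $\lambda,\mu$ and $v$, for which~\eqref{e:main} holds.
\begin{itemize}
\item[(A)] $1\le p<\infty$, $\gamma<p+1/2$, and $\Acal=\curl\curl$ acts on symmetric $(2\times2)$-matrix fields, so that $d=2$ and $n=1$.
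\item[(B)] $1\le p\le2$, $\gamma<5/2$, and $\Acal=\dv^k$, for suitable $d,k,n$ depending only on $\gamma$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains Theorem~\ref{thm:DPR} on every bounded domain. Indeed, applying~\eqref{e:main} with $p=1$ on overlapping balls gives~(A), and it gives~(B) in $\Lrm^1_{\mathrm{loc}}(\Omega)$. The convergence extends to $\Lrm^1(\Omega)$ because $|v_j|\le|\lambda|+|\mu|+\dist(v_j,\{\lambda,\mu\})$.
\end{remark}

Several related estimates are known. For gradients, linear bounds for incompatible wells were obtained by Chaudhuri and M\"uller~\cite{CM} and by De Lellis and Sz\'ekelyhidi~\cite{DS}; see also the transition layer estimate of Ball and James~\cite{BJ15}. For general operators, Rai\c{t}\u{a}, R\"uland and Tissot~\cite[Theorem~1(i)]{RRT} bound the $\Lrm^2$-energy from below when $v$ is $\Acal$-free on all of $\R^d$ and constant outside $\Omega$; see~\cite{Kohn,PF} for related results. In that setting Plancherel's theorem gives a constant of order $\kappa^{-2}$, which by Theorem~\ref{thm:sharp} is false without boundary conditions. For $p=1$ the closest result is the weak-$\Lrm^1$ Korn inequality of Arroyo-Rabasa and Aussedat~\cite{AA}. Applied to the line through $\lambda-\mu$, it yields~\eqref{e:main} with $\gamma=\lfloor d/2\rfloor+2\ge3$ when $\Acal$ has constant rank, $f=0$, and $v-\mu$ has compact support.

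The symmetric gradient $\Ecal u=(Du+Du^T)/2$ is annihilated by the constant-rank operator $\curl\curl$, whose wave cone consists of the symmetrized products $a\odot\xi$. In every dimension we thus obtain:

\begin{corollary}
Let $\Omega$ be a bounded John domain and let $A\ne B$ be symmetric matrices with $\varrho:=\dist(A-B,\Lambda_{\curl\curl})/|A-B|>0$. Then, for $1\le p\le2$ and $u\in\mathrm{W}^{1,p}(\Omega;\R^d)$,
\[
\min_{S\in\{A,B\}}\int_\Omega|\Ecal u-S|^p\dd x\le\frac{C(p,\Omega)}{\varrho^{5/2}}\int_\Omega\dist(\Ecal u,\{A,B\})^p\dd x.
\]
\end{corollary}

As in~\cite{DPR}, our starting point is that the indicator function of a phase approximately solves an elliptic system. Three further ingredients lead to the sharp exponent.

First, since the symbol is real, the elliptic estimate can be localized without loss at all frequencies above $\kappa^{-1/2}$.

Second, a finite difference of an indicator function has little mass at low frequencies. Together these two facts give the factor $\kappa^{-2}\cdot\kappa^{-1/2}$ for $p=2$.

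Third, for $p<2$ laminates are not extremal in high dimensions. We construct bounded waves whose error in the equation is concentrated on a caustic. They show that the exponent $p+1/2$, which is correct in the plane and for a single equation, fails for general systems.

Two questions are not settled here. For $p>2$ we only show that the best exponent valid for all operators lies between $p+1/2$ and $5p/4$. For $p<2$ the dimension and the order in Theorem~\ref{thm:sharp}~(B) grow as $\gamma\uparrow5/2$, and we do not determine the best exponent for systems in a fixed dimension $d\ge3$.

\section{Proof of Theorem~\ref{thm:main}}\label{s:2}

In this section $c,C>0$ depend only on $d,k,n$ and the integrability exponents, and in the last step also on $\Omega$. We use the unitary Fourier transform with kernel $e^{-\ii x\cdot\xi}$ and put $D:=-\ii\partial$. For a ball $B$ we denote by $tB$ its concentric dilate.

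Let $E:=\{x\in\Omega:|v-\lambda|<|v-\mu|\}$ and $\chi:=\ONE_E$. Then $v=\mu+(\lambda-\mu)\chi+e$ with $|e|=\dist(v,\{\lambda,\mu\})$. Setting
\[
P(\xi):=\frac{\Abb(\xi)(\lambda-\mu)}{|\lambda-\mu|},\qquad F_\alpha:=\frac{f_\alpha-A_\alpha e}{|\lambda-\mu|},
\]
we have $|P(\xi)|\ge\kappa|\xi|^k$ and
\begin{equation}\label{e:eq}
P(\partial)\chi=\dv^kF.
\end{equation}
For $U\subset\Omega$ let $\mm(U):=\min\{|U\cap E|,|U\setminus E|\}$. To prove~\eqref{e:main} it suffices to show that
\begin{equation}\label{e:goal}
\mm(\Omega)\le C\kappa^{-\gamma}\int_\Omega|F|^p\dd x.
\end{equation}

In~\cite{DPR} the equation is multiplied by its own symbol. We need a better multiplier, which we find by convex duality.

\begin{lemma}\label{lm:R}
There is a positively $0$-homogeneous Borel map $R\colon\R^d\setminus\{0\}\to\R^n$ with $|R|\le1$ and
\begin{equation}\label{e:R}
R(\xi)\cdot P(\xi)\ge c\Big(\kappa+\sum_{i=1}^d|R(\xi)\cdot\partial_iP(\xi)|^2\Big)\qquad\text{for }|\xi|=1.
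\end{equation}
If $d=2$ or $n=1$, then $R$ can be chosen so that $\|R(D)\|_{\Lrm^q\to\Lrm^q}\le C$ for each $1<q<\infty$.
\end{lemma}

\begin{proof}
Fix a unit vector $\xi$ and let $G:=\nabla P(\xi)$. Choose $L=L(d,k)\ge1$ with $|G|\le L$ and $|P(\xi+y)-P(\xi)-Gy|\le L|y|^2$ for $|y|\le1/2$. Then
\[
|P(\xi)+Gy|+L|y|^2\ge2^{-k-2}\kappa\qquad\text{for all }y\in\R^d.
\]
Indeed, the left-hand side is at least $|P(\xi+y)|$ if $|y|\le1/2$, and at least $1/4$ otherwise. The function $R\cdot(P(\xi)+Gy)+L|y|^2$ is affine in $R$ and convex in $y$. By the minimax theorem there is $R$ with $|R|\le1$ and
\[
2^{-k-2}\kappa\le\inf_y\big[R\cdot(P(\xi)+Gy)+L|y|^2\big]=R\cdot P(\xi)-\frac{|G^TR|^2}{4L}.
\]
This is~\eqref{e:R}. The conditions on $R$ are semialgebraic, so $R$ can be selected as a semialgebraic function of $\xi$, $\kappa$ and the coefficients of $P$, see~\cite[Chapter~6]{vdD}.

If $n=1$, then $P$ has constant sign on $\R^d\setminus\{0\}$, and we let $R$ be this sign. With $y=-RG^T/(2L)$ we get $2^{-k}\kappa\le RP(\xi+y)\le RP(\xi)-|G|^2/(4L)$, as required.

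Let $d=2$. In a semialgebraic family of sets the number of connected components is bounded~\cite[Chapter~3]{vdD}. Hence each set $\{R_i>t\}$ is, up to a null set, a disjoint union of at most $C$ convex sectors. The indicator of such a sector is a product of two indicators of half-planes, so it is an $\Lrm^q$-multiplier of norm at most $C$ by M.~Riesz's theorem. We conclude by writing $R_i=-1+\int_{-1}^1\ONE_{\{R_i>t\}}\dd t$.
\end{proof}

\begin{lemma}\label{lm:local}
Let $1<q<\infty$, $q'=q/(q-1)$, and let $R$ be as in~\eqref{e:R} with $\|R(D)\|_{\Lrm^{q'}\to\Lrm^{q'}}\le K$. If~\eqref{e:eq} holds in a ball $8B$, then
\[
\mm(B)\le CK^q\kappa^{-q-1/2}\int_{8B}|F|^q\dd x.
\]
\end{lemma}

\begin{proof}
Let $M\ge2$ be an integer to be fixed below; until then, only constants denoted by $C_M$ may depend on it. Put
\[
N:=M\kappa^{-1/2},\qquad\tau:=M^{-3}\kappa^{1/2},\qquad\Delta_h\chi:=\chi(\,\cdot+h)-\chi.
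\]

\emph{Step 1.} We claim that if~\eqref{e:eq} holds in $B_{4r}$ and $|h|\le\tau r$, then
\begin{equation}\label{e:step}
\int_{B_r}|\Delta_h\chi|\le C_M\Big(\frac K\kappa\Big)^q\int_{B_{4r}}|F|^q+\frac CM\int_{B_{3r}}|\Delta_h\chi|.
\end{equation}
By scaling let $r=1$. Fix $\eta\in\Crm_c^\infty(B_2;[0,1])$ with $\eta=1$ on $B_1$, and set $u:=\Delta_h\chi$ and $w:=\eta u$. As $u$ takes only the values $0,\pm1$,
\[
I:=\int_{B_3}|u|=\int_{B_3}|u|^2=\int_{B_3}|u|^{q'}.
\]

We begin with the low frequencies. By telescoping,
\[
\frac1M\sum_{j=0}^{M-1}w(x+jh)=\frac{\eta(x)}M\Delta_{Mh}\chi(x)+\frac1M\sum_{j=0}^{M-1}\big(\eta(x+jh)-\eta(x)\big)u(x+jh).
\]
Since $\int_{B_2}|\Delta_{Mh}\chi|^2=\int_{B_2}|\Delta_{Mh}\chi|\le MI$ and $M|h|\le M^{-2}$, the squared $\Lrm^2$-norm of the right-hand side is at most $CI/M$. The Fourier transform of the left-hand side is $\hat w$ times $M^{-1}\sum_je^{\ii jh\cdot\xi}$. For $|\xi|\le2N$ we have $|jh\cdot\xi|\le1$, so this factor has real part at least $1/2$. Hence
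\begin{equation}\label{e:low}
\int_{|\xi|\le2N}|\hat w|^2\dd\xi\le\frac{CI}M.
\end{equation}

For the high frequencies let $\rho(\xi):=\rho_0(\xi/N)$, where $\rho_0$ is smooth with values in $[0,1]$, vanishes on $B_1$, and equals $1$ outside $B_2$. Define $g$ by
\[
\hat g:=\ii^{-k}\rho\,|\xi|^{-k}\Fcal[\eta P(\partial)u].
\]
By~\eqref{e:eq} we can write $\eta P(\partial)u=\sum_{|\beta|\le k}\partial^\beta G_\beta$ with $\|G_\beta\|_{\Lrm^q}\le C\|F\|_{\Lrm^q(B_4)}$. The symbols $\rho\,\xi^\beta|\xi|^{-k}$ satisfy Mihlin's condition uniformly in $N\ge1$, and so $\|g\|_{\Lrm^q}\le C\|F\|_{\Lrm^q(B_4)}$. On the other hand, the Leibniz formula
\begin{equation}\label{e:leib}
\eta P(\partial)u=\sum_\beta\frac{(-1)^{|\beta|}}{\beta!}(\partial^\beta P)(\partial)[u\,\partial^\beta\eta]
\end{equation}
shows that $g\in\Lrm^2$ and that, with constants $|c_\beta|\le1$,
\begin{equation}\label{e:g}
\hat g=\rho\,|\xi|^{-k}\Big(P\,\hat w+\sum_{1\le|\beta|\le k}c_\beta\,\partial^\beta P\;\Fcal[u\,\partial^\beta\eta]\Big).
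\end{equation}
Let $a(\xi):=|\xi|^{-k}R(\xi)\cdot P(\xi)\ge c\kappa$. For $|\xi|\ge N$ and $\beta\ne0$ we have
\[
|\xi|^{-k}|R\cdot\partial^\beta P|\le\frac CM\sqrt{\kappa a}.
\]
Indeed, the left-hand side is at most $C\sqrt a/N$ if $|\beta|=1$, by~\eqref{e:R}, and at most $CN^{-2}=C\kappa/M^2$ if $|\beta|\ge2$. We multiply~\eqref{e:g} by $R\,\overline{\hat w}$ and integrate. For $X:=\int\rho\,a\,|\hat w|^2\dd\xi$, the theorem of Plancherel and the inequalities of H\"older and Cauchy--Schwarz give
\[
X\le CK\|F\|_{\Lrm^q(B_4)}I^{1/q'}+\frac CM\sqrt{\kappa XI}.
\]
Absorbing $X$ and using $a\ge c\kappa$, we get
\[
\int_{|\xi|\ge2N}|\hat w|^2\dd\xi\le\frac{CK}\kappa\|F\|_{\Lrm^q(B_4)}I^{1/q'}+\frac{CI}{M^2}.
\]
Together with~\eqref{e:low} and Young's inequality, this proves~\eqref{e:step}.

\emph{Step 2.} We remove the last term of~\eqref{e:step} by Simon's absorption argument~\cite{Simon}. Let
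\[
S:=\sup\Big\{\int_{B_r(x)}|\Delta_h\chi|\ :\ B_{8r}(x)\subset8B,\ |h|\le\tau r\Big\}\le|8B|.
\]
For admissible $x,r,h$, cover $B_{4r}(x)$ by $C$ balls of radius $r/2$ centered in it. These balls are admissible with the increment $h/2$, whence
\[
\int_{B_{3r}(x)}|\Delta_h\chi|\le2\int_{B_{4r}(x)}|\Delta_{h/2}\chi|\le CS.
\]
Thus $S\le C_M(K/\kappa)^q\int_{8B}|F|^q+CS/M$. We now fix $M$ large and obtain
\[
S\le C(K/\kappa)^q\int_{8B}|F|^q.
\]

\emph{Step 3.} Let $r$ be the radius of $B$ and let $|z|\le2r$. Dividing $z$ into $\lceil2/\tau\rceil$ equal steps and using the convexity of $B$, we find
\[
\int_{B\cap(B-z)}|\Delta_z\chi|\le\lceil2/\tau\rceil S\le C\kappa^{-1/2}S.
\]
The integral of the left-hand side over $|z|\le2r$ equals $2|B\cap E|\,|B\setminus E|\ge|B|\,\mm(B)$. The lemma follows.
\end{proof}

The next lemma uses the boundedness of $\chi$ to improve the integrability of $F$. It holds for any $P$ with bounded coefficients.

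\begin{lemma}\label{lm:trunc}
Let $1\le p<q<\infty$ and let~\eqref{e:eq} hold in a ball $2B$. Then there is $\tilde F$ with $P(\partial)\chi=\dv^k\tilde F$ in $B$ and $\int_B|\tilde F|^q\le C\int_{2B}|F|^p$.
\end{lemma}

\begin{proof}
Let $B$ be the unit ball, let $\eta\in\Crm_c^\infty(2B)$ equal $1$ on $B$, and set
\[
g:=(\id-\Delta)^{-k/2}[\eta P(\partial)\chi],\qquad\Theta:=\int_{2B}|F|^p.
\]
For $|\beta|\le k$, the operator $(\id-\Delta)^{-k/2}\partial^\beta$ is of Calder\'on--Zygmund type. It is therefore bounded on $\Lrm^q$, of weak type $(p,p)$, and bounded from $\Lrm^\infty$ to BMO. Using the Leibniz formula on either side of~\eqref{e:eq}, we infer
\[
g\in\Lrm^q,\qquad\|g\|_{\mathrm{BMO}}\le C,\qquad|\{|g|>t\}|\le C\Theta t^{-p}.
\]
Let $h:=|g|^{1/2}$ and let $h^\#$ be its sharp maximal function. The BMO bound gives $h^\#\le C$. Since the Hardy--Littlewood maximal operator is bounded on $\Lrm^{2p,\infty}$, we also have $|\{h^\#>t\}|\le C\Theta t^{-2p}$. By the Fefferman--Stein inequality~\cite[Chapter~IV]{Stein},
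\[
\int|g|^q=\int h^{2q}\le C\int(h^\#)^{2q}\le C\Theta\int_0^Ct^{2q-2p-1}\dd t\le C\Theta.
\]
Poincar\'e's inequality now gives $|\langle P(\partial)\chi,\phi\rangle|\le C\Theta^{1/q}\|\nabla^k\phi\|_{\Lrm^{q'}}$ for $\phi\in\Crm_c^\infty(B;\R^n)$, and the Hahn--Banach theorem provides $\tilde F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that
\begin{equation}\label{e:ball}
\mm(B)\le C\kappa^{-\gamma}\int_{16B}|F|^p\qquad\text{whenever }16B\subset\Omega.
\end{equation}
In case~(B) this follows from Lemmas~\ref{lm:R} and~\ref{lm:local} with $q=p$. For $p=2$ the same lemmas apply to every operator, with $K=1$. For $p<2$ we first apply Lemma~\ref{lm:trunc} with $q=2$ on the ball $8B$.

For $p>2$ we use a covering by balls of intermediate density; compare~\cite{BJ15}. By symmetry assume $|B\cap E|\le|B|/2$, and let $x\in B$ be a density point of $E$. By continuity, one of the balls $x+t(B-x)$, $0<t\le1$, is exactly half filled by $E$. Call it $B^x$ and note that $x\in8B^x\subset8B$. Lemma~\ref{lm:local} gives
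\begin{equation}\label{e:half}
|B^x|\le C\kappa^{-5/2}\int_{8B^x}|F|^2,
\end{equation}
and so $|B^x|\le C\kappa^{-5p/4}\int_{8B^x}|F|^p$ by H\"older's inequality. Vitali's covering lemma, applied to the balls $8B^x$, yields~\eqref{e:ball}.

John domains satisfy Boman's chain condition, see~\cite{BKL}; one follows the John curves through a Whitney covering by sufficiently small balls. That is, there are $N_0\ge1$, a countable covering $\mathcal B$ of $\Omega$ by balls with $\sum_{B\in\mathcal B}\ONE_{16B}\le N_0\ONE_\Omega$, and $B^0\in\mathcal B$ such that every $B\in\mathcal B$ is the end of a chain $B^0,B^1,\dots,B^l=B$ in $\mathcal B$ with
\[
|B^i\cap B^{i+1}|\ge N_0^{-1}\max\{|B^i|,|B^{i+1}|\}\qquad\text{and}\qquad B\subset N_0B^i.
\]
Choose $c_B\in\{0,1\}$ with $|B\cap\{\chi\ne c_B\}|=\mm(B)$. If $c_B\ne c_{B^0}$, then two consecutive balls of the chain have different values, so $\mm(B^i)+\mm(B^{i+1})\ge|B^i\cap B^{i+1}|$. Hence $B\subset N_0B'$ for some $B'\in\mathcal B$ with $|B'|\le2N_0\mm(B')$. It follows that
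\[
\mm(\Omega)\le|\{\chi\ne c_{B^0}\}|\le(1+2N_0^{d+1})\sum_{B\in\mathcal B}\mm(B),
\]
and~\eqref{e:ball} gives~\eqref{e:goal}.

Finally, let $p=\infty$. If $\mm(\Omega)=0$ there is nothing to prove. Otherwise $\mm(B)>0$ for some $B\in\mathcal B$, and~\eqref{e:half} gives $\|F\|_{\Lrm^\infty}\ge c\kappa^{5/4}$. Thus $|\lambda-\mu|\le C\kappa^{-5/4}(\|e\|_{\Lrm^\infty}+\|f\|_{\Lrm^\infty})$, which implies the claim.
\end{proof}

\begin{remark}
If $k=1$, then $P$ is a linear map with a left inverse of norm $1/\kappa$, and~\eqref{e:eq} gives $\nabla\chi=\dv F'$ with $|F'|\le|F|/\kappa$. Applying~\eqref{e:goal} to this equation shows that for first-order operators~\eqref{e:main} holds with $\gamma=p$, for all $1\le p<\infty$.
\end{remark}

\section{Proof of Theorem~\ref{thm:sharp}}\label{s:3}

By scaling we take $\Omega=B_{1/2}$, and we let $\mu=0$. Both examples start from a transition layer of width $\delta\in(0,1)$,
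\[
\theta_\delta(x):=\re\frac1{1+e^{-x_1/\delta-\ii x_2}}=\frac12+\frac12\,\frac{\sinh(x_1/\delta)}{\cosh(x_1/\delta)+\cos x_2}.
\]
This function is smooth on $\overline{B_1}$, and there it satisfies
\begin{equation}\label{e:theta}
(\delta^2\partial_1^2+\partial_2^2)\theta_\delta=0,\qquad0<\min\{\theta_\delta,1-\theta_\delta\}\le2e^{-|x_1|/\delta},\qquad\int_\Omega\theta_\delta=\frac{|\Omega|}2.
\end{equation}
The task is to replace $\theta_\delta$ by a fine mixture of the values $0$ and $1$ at small cost. In~(A) a laminate suffices.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}~(A)]
Up to normalization, $\Acal v=\partial_2^2v_{11}+\partial_1^2v_{22}-2\partial_1\partial_2v_{12}$. Let $\lambda:=\diag(1,\delta^2)$. Then $\kappa$ is comparable to $\delta^2$, and $\theta_\delta\lambda$ is $\Acal$-free. For $0\le t<1$ put $\chi(x,t):=\ONE_{\{t<\theta_\delta(x)\}}$. Since $\chi-\theta_\delta$ has zero mean in $t$, it can be approximated in $\Lrm^p(\Omega\times(0,1))$ by functions $\partial_tw$ with $w$ smooth and $1$-periodic in $t$. The map
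\[
v:=\theta_\delta\lambda+\Ecal\big(N^{-1}w(x,Nx_1)\,\mathrm{e}_1\big)=\diag\big(\theta_\delta+\partial_tw(x,Nx_1),\,\delta^2\theta_\delta\big)+O(1/N)
\]
is $\Acal$-free. Let first $N\to\infty$ and then $\partial_tw\to\chi-\theta_\delta$. Both $\int_\Omega|v_{11}|^p$ and $\int_\Omega|v_{11}-1|^p$ tend to $|\Omega|/2$, whereas the limit of $\int_\Omega\dist(v,\{\lambda,0\})^p$ is at most
\[
\delta^{2p}\int_\Omega\int_0^1|\chi-\theta_\delta|\dd t\dd x=2\delta^{2p}\int_\Omega\theta_\delta(1-\theta_\delta)\dd x\le C\delta^{2p+1}.
\]
As $\delta\to0$, this excludes $\gamma<p+1/2$.
\end{proof}

For~(B) we need cheaper oscillations. We first construct a real system of order $j+1$, without real characteristics, that has a solution vanishing to order $j$ on a closed hypersurface.

\begin{lemma}\label{lm:Q}
Let $j\ge1$ be odd, $s:=j+1$ and $m:=s^2$. For $y\in\R^m$ put $y_0:=-(y_1+\dots+y_m)$. There is an even, vector-valued polynomial $Q$ in $m$ variables, of degree at most $s$ and with real coefficients, such that:
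\begin{itemize}
\item[(i)] $Q(\partial)\big[e^{-jy_0/2}\,\Pi(e^{y_0},\dots,e^{y_m})\big]=0$ for every polynomial $\Pi$ of degree at most $j$;
\item[(ii)] $\inf_{\eta\in\R^m}|Q(\ii\eta)|>0$.
\end{itemize}
\end{lemma}

\begin{proof}
We arrange the $m$ variables in a matrix $(\zeta_{a,l})_{1\le a,l\le s}$. Let $\omega:=e^{2\pi\ii/(s+1)}$ and
\[
\varpi(t):=\prod_{i=0}^j\Big(t+\frac j2-i\Big).
\]
The polynomial $\varpi$ is even, has degree $s$, and its roots lie in $\frac12+\mathbb Z$. The components of $Q$ are the polynomials
\[
Q_a(\zeta):=\frac1{s!}\sum_{\tau}\varpi\Big(\sum_{l=1}^s\omega^{\tau(l)}\zeta_{a,l}\Big),\qquad1\le a\le s,
\]
where $\tau$ runs over the permutations of $\{1,\dots,s\}$, together with all the products
\begin{equation}\label{e:prod}
\prod_{a=1}^s(\zeta_{a,l_a}-\zeta_{a,1}),\qquad1\le l_1,\dots,l_s\le s.
\end{equation}
They are all even. The coefficients of $Q_a$ are real because conjugation permutes $\omega,\dots,\omega^s$.

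For~(i) we must show that $Q(\zeta)=0$ when $\zeta_{a,l}=\alpha_{a,l}-\alpha_0+j/2$, where $\alpha_0,\alpha_{a,l}\ge0$ are integers with total sum at most $j$. Some row of $(\alpha_{a,l})$ is zero, so the products~\eqref{e:prod} vanish. Since $\omega+\dots+\omega^s=-1$, we have $Q_a(\zeta)=(\varpi(\partial_t)\psi)(0)$, where
\[
\psi(t):=e^{(\alpha_0-j/2)t}\,\frac1{s!}\sum_\tau\prod_{l=1}^sz_{\tau(l)}^{\alpha_{a,l}},\qquad z_l:=e^{\omega^lt}.
\]
The sum is a symmetric polynomial in $z_1,\dots,z_s$ of degree at most $j-\alpha_0$. It is therefore a linear combination of products of power sums, each product having total degree at most $j-\alpha_0$. Moreover, Taylor expansion gives
\[
\sum_{l=1}^sz_l^\nu=\sum_{l=0}^se^{\nu\omega^lt}-e^{\nu t}=s+1-e^{\nu t}+O(t^{s+1}).
\]
Up to $O(t^{s+1})$, then, $\psi$ is a linear combination of the functions $e^{(i-j/2)t}$ with $0\le i\le j$. These are annihilated by $\varpi(\partial_t)$, and so $Q_a(\zeta)=0$.

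For~(ii) fix $c_1>0$ with $(1+2sc_1)^s\le3/2$. If $\max_l|\eta_{a,l}-\eta_{a,1}|\ge c_1$ for every $a$, then one of the products~\eqref{e:prod} has modulus at least $c_1^s$ at $\ii\eta$. Otherwise there is $a$ such that every argument of $\varpi$ in $Q_a(\ii\eta)$ has the form $-\ii\eta_{a,1}+w$ with $|w|\le sc_1$. The roots of $\varpi$ are at distance at least $1/2$ from the imaginary axis, whence
\[
\Big|\frac{\varpi(-\ii\eta_{a,1}+w)}{\varpi(-\ii\eta_{a,1})}-1\Big|\le(1+2sc_1)^s-1\le\frac12.
\]
Averaging over $\tau$ gives $|Q_a(\ii\eta)|\ge\frac12|\varpi(-\ii\eta_{a,1})|\ge2^{-s-1}$.
\end{proof}

If we cut such a solution off along its zero set, the error in the equation is a measure on a hypersurface. We now multiply by a Gaussian wave that focuses on this hypersurface. Focusing makes the error small in $\Lrm^1$, and the vanishing of the solution keeps the product bounded. We write $\langle\,\cdot\,\rangle$ for the mean of a periodic function.

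\begin{lemma}\label{lm:wave}
For every $\vartheta<2$ there are $d,k,n$ and $c,C>0$ such that the following holds for all small $\delta>0$. There is a real $k$-homogeneous polynomial $P(\xi)=\sum_\alpha P_\alpha\xi^\alpha$ from $\R^d$ to $\R^n$, divisible by $\delta^2\xi_1^2+\xi_2^2+\dots+\xi_d^2$, with
\[
1\le\max_\alpha|P_\alpha|\le C,\qquad|P(\xi)|\ge c\delta^2|\xi|^k.
\]
Moreover, there are smooth, real, periodic $U$ and $F$ with zero mean such that
\[
0<\sup|U|\le1,\qquad P(\partial)U=\dv^kF,\qquad\langle|F|\rangle\le C\delta^{2\vartheta}\langle U^2\rangle.
\]
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lm:Q}. Choose first $j$ and then an integer $b$ so large that
\begin{equation}\label{e:choice}
1+\frac{bj-4j-2m}{(b+2)s}\ge\vartheta.
\end{equation}
Constants may depend on $j$ and $b$. Define the small parameters $\sigma,\eps$ by
\[
\eps=\sigma^b,\qquad\delta^2=(\sigma^2\eps)^s=\sigma^{(b+2)s}.
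\]

\emph{Step 1: the amplitude.} For $y\in\R^m$ let
\[
\Psi(y):=\sigma^2-\sum_{i=0}^m(e^{y_i}-1),\qquad\phi:=e^{-jy_0/2}\max\{\Psi,0\}^j.
\]
Since $\sum_{i=0}^my_i=0$, the function $\sigma^2-\Psi$ is convex and has a nondegenerate minimum, equal to $0$, at the origin. Hence $\{\Psi\ge0\}$ is a smooth convex body contained in $B_{C\sigma}\subset B_1$, and $\Psi\ge\sigma^2/2$ on $B_{c\sigma}$. In particular $\int\phi\ge c\sigma^{2j+m}$. The derivatives of $\phi$ of order less than $j$ are continuous, and those of order $j$ have bounded jumps across $\{\Psi=0\}$. By Lemma~\ref{lm:Q}~(i), $Q(\partial)\phi$ is therefore a measure supported on $\{\Psi=0\}$, of total variation at most $C$.

\emph{Step 2: the focusing wave.} Let $\tilde\Psi$ be the Taylor polynomial of $\Psi$ of degree $b$ at the origin. Then $|\Psi-\tilde\Psi|\le\eps$ on $\{\Psi\ge0\}$ for small $\sigma$. In the manner of Valiant~\cite{Valiant}, we represent $\tilde\Psi$ as the determinant of a square matrix $M(y)$ that is affine in $y$. This matrix acts on vectors $(t,(w_{i,\nu}))$, where $0\le i\le m$ and $1\le\nu\le b$, by
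\[
M(y)(t,w):=\Big(\sigma^2t-\sum_{i,\nu}\frac{w_{i,\nu}}{\nu!},\ \big(w_{i,\nu}-y_iw_{i,\nu-1}\big)_{i,\nu}\Big),\qquad w_{i,0}:=t.
\]
Its lower right block is unipotent, and the Schur complement of this block is $\tilde\Psi(y)$. Thus $M=X_1\diag(\tilde\Psi,1,\dots,1)X_2$, where $X_1,X_2$ and their inverses are bounded for $|y|\le1$. Consequently, one singular value of $M(y)$ is comparable to $|\tilde\Psi(y)|$ and the others are comparable to $1$.

Let $H(y)$ be the block-diagonal matrix made of $j$ copies of
$\left(\begin{smallmatrix}0&M(y)\\M(y)^T&0\end{smallmatrix}\right)$.
Denote its size by $r$ and its eigenvalues by $\nu_1(y),\dots,\nu_r(y)$. Each singular value of $M$ occurs $2j$ times among the $|\nu_l|$. Hence $J:=\prod_l(\eps^2+\nu_l^2)^{1/4}$ satisfies
\begin{equation}\label{e:J}
c(\Psi+\eps)^j\le J\le C(\Psi+\eps)^j\qquad\text{on }\{\Psi\ge0\}.
\end{equation}
For $z\in\R^r$ define
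\[
G(y,z):=\int_{\R^r}e^{\ii z\cdot\xi-\ii\xi\cdot H(y)\xi-\eps|\xi|^2}\dd\xi.
\]
In an orthonormal eigenbasis of $H(y)$ one computes
\[
|G(y,z)|=\frac{\pi^{r/2}}{J}\exp\Big(-\sum_l\frac{\eps z_l^2}{4(\eps^2+\nu_l^2)}\Big),\qquad\text{so that}\qquad\int|G(y,z)|\dd z=C\eps^{-r/2}J.
\]
Let $h=(h_1,\dots,h_m)$ with $h_i(\xi):=\xi\cdot(\partial_{y_i}H)\xi$. These real quadratic forms depend neither on $y$ nor on $\sigma$. The commuting operators $L_i:=\partial_{y_i}+\ii h_i(D_z)$ annihilate $G$. Therefore $u_0:=\phi G$ satisfies $Q(L)u_0=(Q(\partial)\phi)\,G$. By Step~1 and~\eqref{e:J},
\begin{equation}\label{e:u0}
\|u_0\|_{\Lrm^\infty}\le C,\qquad\|u_0\|_{\Lrm^1}\le C\eps^{-r/2},\qquad|Q(L)u_0|(\R^{m+r})\le C\eps^{j-r/2}.
\end{equation}

\emph{Step 3: smoothing and rescaling.} Let $u_1$ be the convolution of $u_0$ with the Gaussian probability density whose Fourier multiplier is $e^{-\eps^2|\eta|^2-\eps|\xi|^2}$, where $(\eta,\xi)$ is dual to $(y,z)$. Then
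\[
\hat u_1(\eta,\xi)=C\,\hat\phi(\eta+h(\xi))\,e^{-\ii\xi\cdot H(0)\xi-\eps^2|\eta|^2-2\eps|\xi|^2},
\]
so $u_1$ is a Schwartz function. The set $\{|\xi|\le\eps^{-1/2},\ |\eta+h(\xi)|\le1\}$ has measure $c\eps^{-r/2}$. On it $|\eta|\le C/\eps$, and $|\hat u_1|\ge c\int\phi$ because $\phi\ge0$ is supported in $B_1$. Hence
\[
\|u_1\|_{\Lrm^2}^2\ge c\,\sigma^{4j+2m}\eps^{-r/2}.
\]
Now put
\[
u(y,z):=u_1(\sigma\eps y,\sigma\sqrt\eps z),\qquad P_1(\eta,\xi):=\delta^2\,Q\Big(\ii\,\frac{\sigma\eta+h(\xi)}{\sigma^2\eps}\Big).
\]
The polynomial $P_1$ is real because $Q$ is even. It has degree at most $2s$ and bounded coefficients, and $|P_1|\ge c\delta^2$ on $\R^{m+r}$ by Lemma~\ref{lm:Q}~(ii). The operator $P_1(D)$ is $\delta^2Q(L)$ written in the new variables, and in these variables the Gaussian kernel has width $1/\sigma$. With $V:=\eps^{-r/2}(\sigma\eps)^{-m}(\sigma\sqrt\eps)^{-r}$ we thus obtain from~\eqref{e:u0}
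\begin{equation}\label{e:u}
\begin{aligned}
\|u\|_{\Lrm^\infty}&\le C,&\qquad\|u\|_{\Lrm^2}^2&\ge c\,\sigma^{4j+2m}V,\\
\|P_1(D)u\|_{\Lrm^1}&\le C\delta^2\eps^jV,&\|\partial^\alpha u\|_{\Lrm^1}&\le C_\alpha\sigma^{|\alpha|}V.
\end{aligned}
\end{equation}

\emph{Step 4: a homogeneous operator.} Let $d:=m+r+1$, $k_0:=2(b+2)s$ and $k:=k_0+2$. From now on $x=(x',x_d)$ and $\xi=(\xi',\xi_d)$ lie in $\R^{m+r}\times\R$. Set
\[
P_2(\xi):=\big(\xi_d^{k_0}P_1(\xi'/\xi_d),\,\xi_1^{k_0},\dots,\xi_{d-1}^{k_0}\big),\qquad W(\xi):=\delta^2\xi_1^2+\xi_2^2+\dots+\xi_d^2,
\]
and $P:=WP_2$. The bounds on the coefficients of $P$ are clear. Let $|\xi|=1$. If $|\xi_d|\ge1/2$, then $W\ge1/4$ and $|P_2|\ge c\delta^2$. Otherwise $W\ge\delta^2$ and $|P_2|\ge c$. In both cases $|P(\xi)|\ge c\delta^2$.

Let $g:=P_2(D_{x'},1)u$. Since $\sigma^{k_0}=\delta^4\le\delta^2\eps^j$, \eqref{e:u} and~\eqref{e:choice} give
\begin{equation}\label{e:ratio}
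\|g\|_{\Lrm^1}\le C\delta^2\eps^jV\le C\delta^2\sigma^{bj-4j-2m}\|u\|_{\Lrm^2}^2\le C\delta^{2\vartheta}\|u\|_{\Lrm^2}^2.
\end{equation}
Let $u^T,g^T$ be the periodizations of the Schwartz functions $u,g$ over $T\mathbb Z^{d-1}$. For large $T$,
\[
\|u^T\|_{\Lrm^\infty}\le C_0,\qquad\langle|u^T|^2\rangle\ge\tfrac12T^{1-d}\|u\|_{\Lrm^2}^2,\qquad\langle|g^T|\rangle\le T^{1-d}\|g\|_{\Lrm^1},
\]
with $C_0$ independent of $\delta$. The function $U:=C_0^{-1}\re(e^{\ii x_d}u^T(x'))$ satisfies
\[
P(\partial)U=W(\partial)\,\partial_d^{k_0}\big[C_0^{-1}\re(e^{\ii x_d}g^T)\big],\qquad\langle U^2\rangle=\tfrac12C_0^{-2}\langle|u^T|^2\rangle.
\]
The first identity has the form $P(\partial)U=\dv^kF$ with $|F|\le C|g^T|$. Both $U$ and $F$ have zero mean because of the factor $e^{\ii x_d}$, and~\eqref{e:ratio} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}~(B)]
Fix $\vartheta\in(\gamma-1/2,2)$ and take $P,U,F$ from Lemma~\ref{lm:wave}. Thus $\langle|F|\rangle\le\beta\langle U^2\rangle$ with $\beta:=C\delta^{2\vartheta}$. Starting from $\theta^0:=\theta_\delta$, which solves $P(\partial)\theta^0=0$, we define smooth functions $\theta^i\colon\overline{B_1}\to(0,1)$ by
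\[
\theta^{i+1}(x):=\theta^i(x)+a_i(x)U(N_ix),\qquad a_i:=\tfrac12\theta^i(1-\theta^i).
\]
We measure the progress by the entropy $S(t):=-t\log t-(1-t)\log(1-t)$. We claim that if $N_i$ is large enough, then
\begin{gather}
P(\partial)(\theta^{i+1}-\theta^i)=\dv^kF^i\ \text{ in }B_1,\qquad\int_{B_1}|F^i|\le2\beta\langle U^2\rangle\int_{B_1}a_i,\label{e:it1}\\
\int_{B_1}S(\theta^{i+1})\le\int_{B_1}S(\theta^i)-\frac{\langle U^2\rangle}7\int_{B_1}a_i,\qquad\Big|\int_\Omega(\theta^{i+1}-\theta^i)\Big|\le2^{-i-4}|\Omega|.\label{e:it2}
\end{gather}

Indeed, by~\eqref{e:leib}, the difference $P(\partial)[a_iU(N\,\cdot)]-\dv^k[a_iF(N\,\cdot)]$ is a sum of derivatives of order less than $k$ of products of fixed smooth functions with $U(N\,\cdot)$ or $F(N\,\cdot)$. These products tend to $0$ weakly in $\Lrm^2(B_1)$ as $N\to\infty$. By Rellich's theorem the difference tends to $0$ strongly in $\mathrm{H}^{-k}(B_1)$, so it is $\dv^k$ of a field that tends to $0$ in $\Lrm^2(B_1)$. Since $\int a_i|F(N\,\cdot)|\to\langle|F|\rangle\int a_i$, we get~\eqref{e:it1}. Next, for $|t-\theta^i|\le a_i$ we have $S''(t)=-1/(t(1-t))\le-1/(3a_i)$. Therefore
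\[
S(\theta^{i+1})\le S(\theta^i)+S'(\theta^i)\,a_i\,U(N_i\,\cdot)-\tfrac16a_i\,U(N_i\,\cdot)^2,
\]
and~\eqref{e:it2} follows because $U(N\,\cdot)\rightharpoonup0$ and $U(N\,\cdot)^2\rightharpoonup\langle U^2\rangle$.

Summing over $i$ and using~\eqref{e:theta}, we find that $\int_{B_1}a_i\to0$ and
\[
\sum_i\int_{B_1}|F^i|\le14\beta\int_{B_1}S(\theta_\delta)\le C\delta^{2\vartheta+1}.
\]
Let $\chi:=\ONE_{\{\theta^i>1/2\}}$, so that $|\chi-\theta^i|\le4a_i$. Note that $P(\partial)(\chi-\theta^i)$ is $\dv^k$ of the field $(P_\alpha(\chi-\theta^i))_\alpha$. For large $i$ we thus obtain a field $\tilde F$ with
\[
P(\partial)\chi=\dv^k\tilde F\ \text{ in }B_1,\qquad\int_{B_1}|\tilde F|\le C\delta^{2\vartheta+1},\qquad\frac{|\Omega|}4\le\int_\Omega\chi\le\frac{3|\Omega|}4.
\]
If $p>1$, we apply Lemma~\ref{lm:trunc} with the exponents $1$ and $p$. In all cases we may then assume that $P(\partial)\chi=\dv^k\tilde F$ in $\Omega$ with $\int_\Omega|\tilde F|^p\le C\delta^{2\vartheta+1}$.

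Now let $\Acal:=\dv^k$, $\lambda:=(P_\alpha)_\alpha$ and $v:=\lambda\chi-\tilde F$. Then $\Acal v=0$ in $\Omega$, $1\le|\lambda|\le C$ and $\kappa\ge c\delta^2$. For small $\delta$,
\[
\min_{a\in\{\lambda,0\}}\int_\Omega|v-a|^p\ge c,\qquad\int_\Omega\dist(v,\{\lambda,0\})^p\le C\delta^{2\vartheta+1}.
\]
Hence~\eqref{e:main} would imply $c\le C\delta^{2\vartheta+1-2\gamma}$, which fails as $\delta\to0$.
\end{proof}

\end{document}
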